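# A short proof of the Shepperson–Strickland adjustment theorem, and its p-adic form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shepperson and Strickland proved that every connected, degreewise finite, graded commutative $\mathbb Z/2$-algebra embeds in a self-injective one without change in any prescribed finite range of degrees. We give a short proof. The larger ring is an explicit union of square-zero extensions by truncated duals, and its self-injectivity comes down to one line of linear algebra. The same argument proves their conjecture that the theorem also holds with $\mathbb Z_p$ in degree zero.

## 1. Introduction

Rings are unital and $\mathbb Z$-graded. Modules and ideals are graded, and elements are homogeneous. *Graded-commutative* means $ba=(-1)^{|a||b|}ab$. As in [SS], a ring is *self-injective* if it is injective in the category of its graded modules.

The main general theorem of Shepperson and Strickland is the following [SS, Theorems 1.4 and 6.6].

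**Theorem A.** *Let $R$ be a graded-commutative ring such that*

- (a) *$R_i=0$ for $i<0$;*
- (b) *$R_0=\mathbb Z/2$;*
- (c) *$R_i$ is finite for every $i$.*

*For every $N>0$, the ring $R$ is a graded subring of a self-injective graded-commutative ring $S$ that satisfies (a)–(c) and has $S_i=R_i$ for $i<N$.*

Their motivation was Freyd's generating hypothesis, which would imply that the $p$-adic stable homotopy ring is self-injective [F, H]. That ring has $\mathbb Z_p$ in degree zero. Immediately after stating Theorem A, they conjecture that it remains true with $R_0=\mathbb Z_p$.

### Previous work

The only proof of Theorem A that I know is the original one, and I know of no earlier proof of the conjecture. Starting from Baer's criterion, the original proof has five steps.

1. Reduce to finitely generated ideals, and recast the criterion as the statement that every "test pair" has a "block" or a "transporter" (Propositions 3.3 and 3.6).
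2. Adjoin blocks for finitely many test pairs by generators and relations, and compare coefficients to show that the relations do not destroy them (Proposition 6.2).
3. Reduce to nondegenerate test pairs (Lemma 6.4).
4. Introduce a weight, and show that only finitely many nondegenerate pairs of each weight need repair (Lemma 6.5).
5. Repair the pairs in order of weight, in higher and higher degrees, and take the union (Theorem 6.6).

An earlier ungraded relative is the theorem of Menal and Vámos that every ring embeds in a self FP-injective ring [MV]. It concerns a weaker injectivity property and involves no control of degrees.

### What is new

Section 2 proves Theorem A without listing, counting or individually repairing any obstructions. The ring $S$ is given by a formula that involves no choices and no generators and relations. Baer's criterion is then checked directly for an arbitrary ideal. Steps 2–4, the test-pair formalism of step 1 and the scheduling in step 5 all disappear.

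Section 3 uses the same argument to prove the conjecture, in a stronger form.

**Theorem B.** *Let $p$ be a prime, and let $R$ be a graded-commutative $\mathbb Z_p$-algebra such that $R_i=0$ for $i<0$ and every $R_i$ is a finitely generated $\mathbb Z_p$-module. For every $N>0$, the ring $R$ is a graded subring of a self-injective graded-commutative ring $S=R\oplus I$, where $I$ is an ideal such that*

- *$I_i=0$ for $i\le N$;*
- *$I_i$ is finite for every $i$;*
- *every element of $I$ is nilpotent.*

*In particular, if $R_0=\mathbb Z_p$ and $R_i$ is finite for $i>0$, then the same holds for $S$.*

### Credit for the ingredients

From [SS] I keep the idea of a tower of extensions in increasing degrees, and the use of degreewise finiteness to pass to the limit.

The square-zero extension of a ring by a module is Nagata's idealization [Na]. It is classical that idealizing the dual of a finite-dimensional commutative algebra gives a self-injective ring; see Reiten [Re] and, for graded algebras, Stanley [St]. The principle that a self-dual graded ring is self-injective also appears in [SS, §8] and [HMZ, §3].

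That principle does not apply directly here. If $R$ is nonzero in arbitrarily high degrees, then every shift of its dual has elements of negative degree. The observation of this paper is that it suffices to adjoin longer and longer *truncated* duals.

### Baer's criterion

Apart from linear algebra, the proof of Theorem A uses only the graded form of Baer's textbook criterion [B].

> A graded ring $S$ is self-injective provided that, for every left ideal $J$, every $d\in\mathbb Z$ and every left $S$-linear map $f\colon J\to S$ raising degrees by $d$, there is $x\in S_d$ with $f(a)=ax$ for all $a\in J$.

Here linearity means $f(sa)=sf(a)$, with no signs. For completeness, this is the usual proof. Given a map to $S$ from a submodule of a module $M$, use Zorn's lemma to choose a maximal extension $g\colon L\to S$. If there were an element $m\in M_d\setminus L$, we could apply the hypothesis to $J=\{a: am\in L\}$ and $f(a)=g(am)$. Then $l+am\mapsto g(l)+ax$ would be a well-defined larger extension. So $L=M$.

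## 2. Proof of Theorem A

Put $\mathbb F=\mathbb Z/2$, so that $R$ is a commutative $\mathbb F$-algebra. Write $V^*$ for the dual of a vector space $V$, and $\langle\lambda,x\rangle$ for the value of $\lambda\in V^*$ at $x\in V$.

**The ring.** We define commutative graded rings $R=A(N)\subset A(N+1)\subset\cdots$ satisfying (a)–(c). Given $A=A(n)$, put
$$
D(n)=\bigoplus_{i<n}A_i^*,\qquad\text{with $A_i^*$ placed in degree } 2n-i .
$$
This is a graded $A$-module: for $\lambda\in A_i^*$ and $a\in A_j$, define $\lambda a\in A_{i-j}^*$ by
$$
\langle\lambda a,x\rangle=\langle\lambda,ax\rangle. \tag{1}
$$
(Thus $\lambda a=0$ if $j>i$.) Let
$$
A(n+1)=A\oplus D(n),\qquad (a+\lambda)(b+\mu)=ab+\lambda b+\mu a,
$$
and let $S=\bigcup_{n\ge N}A(n)$.

Each $D(n)$ is finite and lies in degrees greater than $n$. Hence $S_i=A(n)_i$ for $i\le n$. In particular, $S$ satisfies (a)–(c) and agrees with $R$ in degrees at most $N$.

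**Self-injectivity.** Let $J$ be an ideal of $S$, and let $f\colon J\to S$ be $S$-linear of degree $d\in\mathbb Z$.

Fix $n\ge N$ with $n>d$. For $i<n$ we have $S_i=A(n)_i$, so we regard $S_i^*$ as the subspace $D(n)_{2n-i}$ of $S_{2n-i}$. Extend the linear form $\lambda\mapsto\langle\lambda,1\rangle$ on $S_0^*$ to a linear form $\theta\colon S_{2n}\to\mathbb F$. By (1),
$$
\theta(\lambda b)=\langle\lambda,b\rangle\qquad(\lambda\in S_i^*,\ b\in S_i,\ i<n). \tag{2}
$$

The map $f$ sends $J\cap S_d^*\subset J_{2n-d}$ into $S_{2n}$. So $\theta\circ f$ is a linear form on the subspace $J\cap S_d^*$ of $S_d^*$. Since $S_d$ is finite-dimensional, any such form is evaluation at some $x_n\in S_d$:
$$
\theta(f(\mu))=\langle\mu,x_n\rangle\qquad(\mu\in J\cap S_d^*). \tag{3}
$$
(If $d<0$, then $S_d^*=0$ and $x_n=0$.)

Now take $a\in J_j$ with $j<n$ and $j+d<n$. For every $\lambda\in S_{j+d}^*$, the product $\lambda a$ lies in $J\cap S_d^*$. Using (2), the linearity of $f$, (3) and (1) in turn, we get
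$$
\langle\lambda,f(a)\rangle=\theta(\lambda f(a))=\theta(f(\lambda a))=\langle\lambda a,x_n\rangle=\langle\lambda,ax_n\rangle. \tag{4}
$$
As $\lambda$ is arbitrary, $f(a)=ax_n$.

Thus each $a\in J$ satisfies $f(a)=ax_n$ for all sufficiently large $n$. Since $S_d$ is finite, some $x\in S_d$ equals $x_n$ for infinitely many $n$. Then $f(a)=ax$ for every $a\in J$, and $S$ is self-injective by Baer's criterion. ∎

## 3. Proof of Theorem B

We replace linear forms by characters modulo $p^n$, and the pigeonhole principle by compactness. We use two standard facts about abelian groups.

- (i) A homomorphism from a subgroup to $\mathbb Q/\mathbb Z$ extends to the whole group.
- (ii) For finite $G$, the evaluation map $G\to\operatorname{Hom}(\operatorname{Hom}(G,\mathbb Q/\mathbb Z),\mathbb Q/\mathbb Z)$ is an isomorphism.

**The ring.** Put $A(N)=R$. Given $A=A(n)$ satisfying the hypotheses on $R$, put
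$$
A_i^\dagger=\operatorname{Hom}(A_i/p^nA_i,\mathbb Q/\mathbb Z),\qquad D(n)=\bigoplus_{i<n}A_i^\dagger,
$$
with $A_i^\dagger$ in degree $2n-i$. The group $D(n)$ is finite and lies in degrees greater than $n$.

Formula (1) makes $D(n)$ a graded right $A$-module. Define $a\lambda=(-1)^{|a||\lambda|}\lambda a$. Graded commutativity of $A$ gives
$$
a(b\lambda)=(-1)^{(|a|+|b|)|\lambda|}\lambda ab=(ab)\lambda,\qquad
a(\lambda b)=(-1)^{|a||\lambda|}\lambda ab=(a\lambda)b,
$$
so $D(n)$ is a bimodule. Let $A(n+1)=A\oplus D(n)$, with these products and $D(n)^2=0$. This ring again satisfies the hypotheses on $R$. Put $S=\bigcup_{n\ge N}A(n)$. As before, $S_i=A(n)_i$ for $i\le n$.

The projections $A(n+1)\to A(n)$ are ring homomorphisms with square-zero kernels. They combine to give a ring retraction $S\to R$ with kernel $I=\bigoplus_{n\ge N}D(n)$. This ideal is finite in each degree and vanishes in degrees at most $N$. Induction on $k$ shows that $z^{2^k}=0$ for every $z\in I\cap A(N+k)$. So $I$ has the three stated properties.

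**Self-injectivity.** Let $J$ be an ideal of $S$, and let $f\colon J\to S$ be left $S$-linear of degree $d$. Fix $n\ge N$ with $n>d$. For $i<n$, regard $S_i^\dagger=\operatorname{Hom}(S_i/p^nS_i,\mathbb Q/\mathbb Z)$ as the subgroup $D(n)_{2n-i}$ of $S_{2n-i}$.

By (i), the map $\lambda\mapsto\langle\lambda,1\rangle$ extends from $S_0^\dagger$ to a homomorphism $\theta\colon S_{2n}\to\mathbb Q/\mathbb Z$. By (i) again, $\theta\circ f$ extends from $J\cap S_d^\dagger$ to $S_d^\dagger$. By (ii), this extension is evaluation at some $x_n\in S_d$.

So (2) and (3) hold with $\dagger$ in place of $*$. The calculation (4) never interchanges two factors, so it too holds as written. For $a\in J_j$ with $j<n$ and $j+d<n$, it says that every character of $S_{j+d}/p^nS_{j+d}$ vanishes on $f(a)-ax_n$. By (ii),
$$
f(a)-ax_n\in p^nS_{j+d}. \tag{5}
$$

Each $S_i$ is a finitely generated $\mathbb Z_p$-module, hence a compact metrizable space in its $p$-adic topology. Choose a subsequence of $(x_n)$ converging to some $x\in S_d$. For any $a\in J_j$, multiplication by $a$ is additive and therefore $p$-adically continuous. So $ax_n\to ax$ along this subsequence, while $ax_n\to f(a)$ by (5). Hence $f(a)=ax$ for all $a\in J$, and $S$ is self-injective by Baer's criterion. ∎

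**Remark.** Theorem B applies to the ring that motivated the question, $R=\mathbb Z_p\otimes\pi_*^s$. This ring has $R_0=\mathbb Z_p$, is finite in each positive degree by Serre's theorem, and has all elements of positive degree nilpotent by Nishida's theorem [Ni]. For every $N$, it is therefore a retract of a self-injective ring that has the same three properties and agrees with it through degree $N$.
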